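\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\Sloc}{\mathcal S_{n+1}^{\mathrm{local}}}
\newcommand{\Mloc}{\mathcal M_{n+1}^{\mathrm{local}}}
\newcommand{\rra}{\rightrightarrows}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ad}{Ad}
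\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title[The tt*-Toda groupoid]
{The symplectic groupoid of the tt*-Toda equations:\\
a short proof via commuting pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guest and Ho have shown that the monodromy data of the tt*-Toda equations
forms a real symplectic Lie groupoid, cut out of the universal centralizer
by two nonlinear involutions. We give a short proof. A point of the
universal centralizer is determined by its conjugacy class, and the
symplectic form can be read off from eigenvalues, so the conjugating
matrices which cause the nonlinearity can be ignored. The proof includes
the holomorphic symplectic groupoid structure of the universal centralizer
of any simply connected complex semisimple group. It also shows that a
further reality condition on the monodromy data is automatic.
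\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the monodromy data of the tt*-Toda equations
of type $A_n$,
\begin{equation}\label{toda}
2(w_i)_{t\bar t}=-e^{2(w_{i+1}-w_i)}+e^{2(w_i-w_{i-1})},\quad i\in\Z,
\end{equation}
in which the $w_i$ are real functions of $|t|$ with $w_{i+n+1}=w_i$ and
$w_{n-i}=-w_i$. They arose in the work of Cecotti and Vafa \cite{CV} on
supersymmetric field theory, and Dubrovin \cite{Du} interpreted such
equations as isomonodromic deformations.

For (\ref{toda}) the monodromy data reduces to a commuting pair $(B,A)$ in
$\SL_{n+1}\C$ (see \cite{GH1}, \cite{GIL}, \cite{GH}). The matrix $A$
encodes the Stokes factors and lies in a Steinberg cross section, while $B$
is a normalized connection matrix. Thus $(B,A)$ is a point of the universal
centralizer $\cZ$. The anti-symmetry and reality conditions say that this
point is fixed by two maps
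\begin{equation}\label{maps}
\begin{aligned}
\sigma(B,A)&=(\Ad_{F_\sigma(A)}B^{-T},\ \Ad_{F_\sigma(A)}A^{-T}),\\
\theta(B,A)&=(\Ad_{F_\theta(A)}\bar B,\ \Ad_{F_\theta(A)}\bar A^{-1}),
\end{aligned}
\end{equation}
where $\Ad_FX=FXF^{-1}$ and $F_\sigma,F_\theta$ are built from Stokes
factors. The set of common fixed points is called $\Sloc$.

The main theorem of Guest and Ho \cite{GH} states that $\Sloc$ is a real
symplectic Lie subgroupoid of $\cZ$, over the real affine space $\Mloc$ of
Stokes data. We shall prove this (Corollary \ref{main}) for all $n\ge1$,
with the same symplectic form. On the way we obtain their theorems on
$\cZ$, for any simply connected complex semisimple group (Theorem
\ref{universal}), and on the separate fixed point sets of $\sigma$ and
$\theta$ (Theorem \ref{fixed}).

Most of the work in \cite{GH} is caused by the dependence of
$F_\sigma,F_\theta$ on $A$. The relations $\sigma^2=\theta^2=1$ and
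$\sigma\theta=\theta\sigma$ are obtained there case by case, from
identities between Stokes matrices. The effect of $\sigma,\theta$ on the
symplectic form is found by differentiating (\ref{maps}) along the units,
and is then propagated by a uniqueness theorem for multiplicative forms,
modified to allow disconnected fibres.

We replace all of this by two facts about conjugation. First, conjugate
points of $\cZ$ are equal. Second, on a dense open subset of $\cZ$ the form
is
\[
\textstyle\sum_i d\log\beta_i\wedge d\log\alpha_i,
\]
where $(\beta_i,\alpha_i)$ are the joint eigenvalues of $(B,A)$. The first
fact gives the relations. The second shows that the form is closed, and
how it transforms. Nondegeneracy is checked directly at every point, so we
need no general theory of multiplicative forms, Lie algebroids or
quasi-symplectic groupoids. The formulae for $F_\sigma,F_\theta$ serve only
to show that (\ref{maps}) preserves $\cZ$, and this we deduce from the
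symmetries of a regular polygon, without tables of roots. Apart from
textbook material, we assume only the facts from \cite{St} and \cite{GH1}
stated in section \ref{cross}. No result of \cite{GH} is used.

Let us indicate the origins of the ingredients. The plan of treating
$\Sloc$ as a fixed point set is that of \cite{GH}. So is the use of
transversality in Theorem \ref{universal}, and formula (\ref{vertical})
appears there along the units. The description of $\cZ$ as a set of
conjugacy classes is mentioned in Remark 3.5 of \cite{GH}, although it is
not applied to the involutions. The description of Stokes factors by
directions in the plane comes from \cite{Bo}, \cite{GH1}, \cite{GH2}.

The $2$-form is that of Alekseev, Malkin and Meinrenken \cite{AMM}, and its
multiplicativity is in Xu \cite{Xu}. Its invariance under conjugation of
commuting pairs is familiar from quasi-Hamiltonian reduction, and the
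eigenvalue formula is the usual form on the character variety of a torus.
This is the point of view on $\cZ$ taken by Bezrukavnikov, Finkelberg and
Mirkovi\'c \cite{BFM} and by Finkelberg and Tsymbaliuk \cite{FT}. Steinberg
cross sections are studied by means of Dirac geometry and quasi-symplectic
groupoids in \cite{Ba}, \cite{CM}. We claim no novelty for these properties
of the form, but we include their short proofs.

\section{Stokes data}

\subsection{The Stokes factors.}

Put $N=n+1\ge2$ and $z=e^{2\pi\sqrt{-1}/N}$. Extend the standard basis
$e_0,\dots,e_n$ of $\C^N$ to all integer indices by $e_{p+N}=(-1)^ne_p$,
and define real matrices $P,K$ by
\[
Pe_p=e_{p-1},\qquad Ke_p=e_{-p}.
\]
Then $\det P=1$, $P^{-T}=P$, $K^2=I$ and $KPK=P^{-1}$.

The singular directions of the linear system attached to (\ref{toda}) are
those of the chords $z^q-z^p$ of the regular $N$-gon. The argument of a
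chord lies in $\frac\pi2+\frac\pi N\Z$, so it is one of the angles
\[
\phi_j=-\frac{(2j+\kappa)\pi}{2N}\quad(j\in\Z),\qquad
\kappa=\begin{cases}2&\text{if $n$ is odd}\\
1&\text{if $n$ is even.}\end{cases}
\]
Let $\fu_j$ be the span of the elementary matrices $E_{p,q}$ such that
$p\ne q$ and $\arg(z^q-z^p)\equiv\phi_j$ mod $2\pi$. We have
$\fu_j\fu_j=0$, as no three vertices are collinear. We also have
$\fu_j\fu_{j+1}=0$, as a nonzero product $E_{p,q}E_{q,r}$ would give a
chord $z^r-z^p$ with argument strictly between $\phi_{j+1}$ and $\phi_j$.

The group $U_j=I+\fu_j$ is the group of Stokes factors for the direction
$\phi_j$ (section 3 of \cite{GH1}). It is stable under complex conjugation,
and $U_{j+2N}=U_j$. Rotating a chord through $-2\pi/N$, reversing it, and
reflecting it in the real axis give, respectively,
\begin{equation}\label{polygon}
PU_jP^{-1}=U_{j+2},\qquad U_j^T=U_{j+N},\qquad KU_jK=U_{-\kappa-j}.
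\end{equation}

\begin{definition}
Let $\cM^{(j)}=U_jU_{j+1}P$ and $\cM=\cM^{(0)}$. The Stokes factors of
$A\in\cM$ are the matrices $Q_j\in U_j$ such that $A=Q_0Q_1P$ and
$Q_{j+2}=PQ_jP^{-1}$ for all $j\in\Z$.
\end{definition}

Since $\fu_0\fu_1=0$, we have
$AP^{-1}-I=(Q_0-I)+(Q_1-I)\in\fu_0\oplus\fu_1$. Hence the $Q_j$ are well
defined polynomial functions of $A$.

\subsection{The cross section.}\label{cross}

Let $G$ be a simply connected complex semisimple group of rank $\ell$, and
let $\chi:G\to\C^\ell$ be given by its fundamental characters. An element
is regular if its centralizer has dimension $\ell$. We need two properties
of a Steinberg cross section $\Sigma\subset G$, and one of $G$
(\cite{St}, Theorems 1.4 and 7.9, and section 2):
\begin{itemize}
\item[(S1)] $\Sigma$ is a closed subvariety, and $\chi:\Sigma\to\C^\ell$ is
an isomorphism.
\item[(S2)] $\Sigma$ consists of regular elements, and meets each regular
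conjugacy class exactly once.
\item[(S3)] The elements whose centralizer is a maximal torus form a
nonempty Zariski open subset of $G$.
\end{itemize}
For $G=\SL_N\C$, the components of $\chi$ are, up to sign, the coefficients
of the characteristic polynomial, and any matrix commuting with a regular
element $A$ is a polynomial in $A$.

By section 4 of \cite{GH1}, \emph{$\cM$ is a Steinberg cross section of
$\SL_N\C$}. (For $n=1$ it consists of the companion matrices
$\left(\begin{smallmatrix}-s&1\\-1&0\end{smallmatrix}\right)$.)
Thus the Stokes parameters $s_1,\dots,s_n$, defined by
\[
\textstyle\det(A-(-1)^N\mu I)=\sum_{i=0}^Ns_i\mu^i,
\]
identify $\cM$ with $\C^n$. We put
\[
\Mloc=\{A\in\cM\mid s_i=s_{N-i}\in\R\text{ for }1\le i\le n\}
\cong\R^{\lfloor N/2\rfloor}.
\]

\subsection{The symmetries.}

With $S=Q_0Q_1\cdots Q_{N-1}$, the matrices in (\ref{maps}) are
\[
F_\sigma(A)=\begin{cases}P^{N/2}&\text{if $n$ is odd}\\
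S^T&\text{if $n$ is even,}\end{cases}
\qquad
F_\theta(A)=\begin{cases}K\bar Q_{-1}&\text{if $n$ is odd}\\
K&\text{if $n$ is even.}\end{cases}
\]
In the notation of \cite{GH}, our $A,B,Q_j,S$ are
$\tilde M^{(0)},\tilde E,\tilde Q^{(0)}_{1+j/N},\tilde S^{(0)}_1$, and
$(P,K)$ is $(\hat\Pi,\tilde C)$ for odd $n$ and $(\Pi,C)$ for even $n$.

\begin{proposition}\label{base}
The formulae $\sigma_0(A)=\Ad_{F_\sigma(A)}A^{-T}$ and
$\theta_0(A)=\Ad_{F_\theta(A)}\bar A^{-1}$ define maps $\cM\to\cM$. In
coordinates, they are $s_i\mapsto s_{N-i}$ and $s_i\mapsto\bar s_{N-i}$. In
particular, their common fixed point set is $\Mloc$.
\end{proposition}

\begin{proof}
For $X\in\cM^{(j)}$, (\ref{polygon}) gives
\begin{gather*}
PXP^{-1}\in\cM^{(j+2)},\qquad X^{-T}\in\cM^{(j+N)},\\
K\bar X^{-1}K\in PU_{-\kappa-j-1}U_{-\kappa-j}=\cM^{(1-\kappa-j)}.
\end{gather*}
The matrices $A_j=Q_jQ_{j+1}P\in\cM^{(j)}$ satisfy $A_0=A$ and
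$A_{j+1}=Q_j^{-1}A_jQ_j$. Therefore
\begin{align*}
\sigma_0(A)&=P^{N/2}A_0^{-T}P^{-N/2},&
\theta_0(A)&=K\bar A_{-1}^{-1}K&&\text{if $n$ is odd,}\\
\sigma_0(A)&=(S^{-1}AS)^{-T}=A_N^{-T},&
\theta_0(A)&=K\bar A_0^{-1}K&&\text{if $n$ is even,}
\end{align*}
and all four lie in $\cM^{(2N)}=\cM^{(0)}$. Finally, inverting a matrix of
determinant $1$ reverses the sequence $s_0,\dots,s_N$, which gives the
expressions in coordinates.
\end{proof}

\section{The space of monodromy data}

\begin{definition}
The universal centralizer of a Steinberg cross section $\Sigma\subset G$ is
$\cZ=\{(g,a)\in G\times\Sigma\mid ga=ag\}$, with projection $\pi(g,a)=a$.
When $G=\SL_N\C$ and $\Sigma=\cM$ we denote it by $\cZ_N$.
\end{definition}

By Proposition \ref{base}, (\ref{maps}) defines maps
$\sigma,\theta:\cZ_N\to\cZ_N$ covering $\sigma_0,\theta_0$. The first is
polynomial in the entries of $(B,A)$, the second in their complex
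conjugates. Both restrict to group homomorphisms between fibres of $\pi$,
because $F_\sigma,F_\theta$ depend only on $A$.

\begin{definition}[\cite{GH}]
The space of monodromy data is the real algebraic set
$\Sloc=\{x\in\cZ_N\mid\sigma(x)=\theta(x)=x\}$.
\end{definition}

For its relation to local solutions of (\ref{toda}), which is not needed
here, see section 3.1 of \cite{GH}. Let us write $(B,A)\sim(B',A')$ if
$B'=\Ad_hB$ and $A'=\Ad_hA$ for some $h\in\GL_N\C$.

\begin{lemma}\label{rigid}
If $x,x'\in\cZ_N$ and $x\sim x'$, then $x=x'$.
\end{lemma}

\begin{proof}
By (S1), $A'=A$. So $h$ is a polynomial in $A$, and commutes with $B$.
\end{proof}

\begin{proposition}\label{involutions}
$\sigma$ and $\theta$ are commuting involutions.
\end{proposition}

\begin{proof}
The operations $(B,A)\mapsto(B^{-T},A^{-T})$ and
$(B,A)\mapsto(\bar B,\bar A^{-1})$ are commuting involutions which respect
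$\sim$, and they agree with $\sigma,\theta$ up to $\sim$. Hence
$\sigma^2(x)\sim x\sim\theta^2(x)$ and
$\sigma\theta(x)\sim\theta\sigma(x)$. Now apply Lemma \ref{rigid}.
\end{proof}

\begin{remark}
Similarly,
$\sigma\theta(B,A)\sim(\bar B^{-T},\bar A^T)\sim(\bar B^{-1},\bar A)$,
because $\bar A^T$ is conjugate to $\bar A$ and $\bar B^{-1}$ is a
polynomial in $\bar A$. The last pair lies in $\cZ_N$, so
$\sigma\theta(B,A)=(\bar B^{-1},\bar A)$. Thus the ``$c$-reality''
condition $B\bar B=I$ holds at every point of $\Sloc$, as was expected in
Remark 3.3 of \cite{GH}.
\qed
\end{remark}

\section{Main results}

\subsection{Groupoids and $2$-forms.}

In all our Lie groupoids $\cG\rra X$ the source and target maps coincide.
Such a groupoid is a surjective submersion $\pi:\cG\to X$ whose fibres are
groups, with smooth unit section, inversion and multiplication
$m:\cG\times_X\cG\to\cG$. It is a symplectic groupoid if it carries a
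symplectic form $\Omega$ which is multiplicative, i.e.\
$m^*\Omega=\mathrm{pr}_1^*\Omega+\mathrm{pr}_2^*\Omega$. For a holomorphic
symplectic groupoid, all of this data is holomorphic. We need the following
standard averaging argument.

\begin{lemma}\label{average}
Let a finite group $\Gamma$ act on such a real symplectic groupoid by
automorphisms preserving $\Omega$. Then $\cG^\Gamma\rra X^\Gamma$ is a Lie
subgroupoid, and the restriction of $\Omega$ makes it a symplectic
groupoid.
\end{lemma}

\begin{proof}
A finite group action can be linearized near a fixed point. So
$\cG^\Gamma,X^\Gamma$ are closed submanifolds, and their tangent spaces are
the images of the projection $p=|\Gamma|^{-1}\sum_\gamma\gamma_*$. As
$d\pi$ commutes with $p$, the map $\cG^\Gamma\to X^\Gamma$ is a submersion.
Units over $X^\Gamma$ are fixed, as are products and inverses of fixed
points, so we have a Lie subgroupoid. The restriction of $\Omega$ is closed
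and multiplicative. It is nondegenerate because $\Omega(u,pv)=\Omega(u,v)$
whenever $u$ is invariant.
\end{proof}

Let $G$ be as in section \ref{cross}, and let $(\ ,\ )$ be a nondegenerate
invariant symmetric bilinear form on its Lie algebra $\fg$. For $\SL_N\C$
we take the trace form. For $\fg$-valued $1$-forms $u,v$, let $\la u,v\ra$
be the $2$-form $(X,Y)\mapsto(uX,vY)-(uY,vX)$, so that
$\la u,v\ra=-\la v,u\ra$. Given smooth maps $g,a$ from a manifold to $G$,
put
\begin{equation}\label{form}
\omega[g,a]=\tfrac12\la\Ad_a(g^{-1}dg),g^{-1}dg\ra
+\tfrac12\la g^{-1}dg,(1+\Ad_a)(a^{-1}da)\ra.
\end{equation}
This is the pull-back by $(g,a)$ of the $2$-form of \cite{AMM} on
$G\times G$.

\begin{lemma}\label{cocycle}
For smooth maps $g,h,a$ from a manifold to $G$:

\noindent(i) $\omega[gh,a]=\omega[g,hah^{-1}]+\omega[h,a]$.

\noindent(ii) If $ga=ag$, then $\omega[hgh^{-1},hah^{-1}]=\omega[g,a]$.
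\end{lemma}

\begin{proof}
(i) Put $L=\Ad_a$, $u=\Ad_h^{-1}(g^{-1}dg)$, $v=h^{-1}dh$, $w=a^{-1}da$ and
$b=hah^{-1}$. Then $b^{-1}db=\Ad_h(w+L^{-1}v-v)$, so
\begin{align*}
2\omega[g,b]&=\la Lu,u\ra+\la u,(1+L)w\ra+\la u,(L^{-1}-L)v\ra,\\
2\omega[h,a]&=\la Lv,v\ra+\la v,(1+L)w\ra.
\end{align*}
As $\la u,(L^{-1}-L)v\ra=\la Lu,v\ra+\la Lv,u\ra$, the sum is
\[
\la L(u+v),u+v\ra+\la u+v,(1+L)w\ra.
\]
This is $2\omega[gh,a]$, since $(gh)^{-1}d(gh)=u+v$.

(ii) Applying (i) to both sides of $(hgh^{-1})h=hg$ gives
\[
\omega[hgh^{-1},hah^{-1}]+\omega[h,a]=\omega[h,a]+\omega[g,a].\qedhere
\]
\end{proof}

\subsection{The form on the universal centralizer.}

From now on $g,a$ denote the two projections $\cZ\to G$, and
$\omega_\C=\omega[g,a]$.

\begin{theorem}\label{universal}
For any simply connected complex semisimple $G$ and any Steinberg cross
section $\Sigma$, $(\cZ\rra\Sigma,\omega_\C)$ is a holomorphic symplectic
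groupoid. If $G=\SL_N\C$, the points $(B,A)$ for which $A$ has distinct
eigenvalues form a dense open subset of $\cZ$, on which
\begin{equation}\label{eigen}
\omega_\C=\sum_{i=1}^Nd\log\beta_i\wedge d\log\alpha_i.
\end{equation}
Here $\beta_i,\alpha_i$ are the eigenvalues of $B,A$ on their $i$-th common
eigenline, in any local ordering.
\end{theorem}

\begin{proof}
We identify tangent spaces of $G$ with $\fg$ by left translation.

\emph{Smoothness.} Let $a\in\Sigma$ and $\fg_a=\ker(\Ad_a-1)$, so that
$\dim\fg_a=\ell$. The tangent space to the conjugacy class of $a$ is
$(\Ad_a^{-1}-1)\fg=\fg_a^\perp$. The map $d\chi$ vanishes on this space and
is injective on $T_a\Sigma$, hence
\begin{equation}\label{transverse}
\fg=T_a\Sigma\oplus\fg_a^\perp.
\end{equation}
Thus the map $G\times\Sigma\to G$, $(g,a)\mapsto gag^{-1}$, is a submersion
at $g=1$, and so everywhere by equivariance. By (S2) the inverse image of
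$\Sigma$ is $\cZ$, which is therefore a complex manifold of dimension
$2\ell$. Differentiating $ga=ag$ shows that
$\ker d\pi\subseteq\fg_a\oplus0$. Counting dimensions, we see that equality
holds and that $\pi$ is a submersion. With the group operations of $G$ on
the fibres, $\cZ\rra\Sigma$ is a holomorphic Lie groupoid. The holomorphic
form $\omega_\C$ is multiplicative by Lemma \ref{cocycle}(i).

\emph{Nondegeneracy.} At any point $(g,a)\in\cZ$, let $\xi\in\fg_a$ and let
$(\xi',\eta')$ be a tangent vector. As $\Ad_a\xi=\xi$, formula (\ref{form})
gives
\begin{equation}\label{vertical}
\omega_\C\big((\xi,0),(\xi',\eta')\big)=(\xi,\eta').
\end{equation}
By (\ref{transverse}), this is a perfect pairing of $\ker d\pi$ with
$T_a\Sigma$. So a vector in the kernel of $\omega_\C$ must lie in
$\ker d\pi$, and must then be zero because $d\pi$ is onto.

\emph{Closedness.} By (S1)--(S3), the elements of $\Sigma$ whose
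centralizer is a maximal torus form a dense open subset. Its inverse image
in $\cZ$ is dense and open, as $\pi$ is a submersion. Fix a maximal torus
$T$. The conjugation map $G\times T\to G$ is a submersion over such
elements, so locally on this inverse image we can write $a=h\alpha h^{-1}$
with holomorphic maps $h$ into $G$ and $\alpha$ into $T$. Then
$\beta=h^{-1}gh$ commutes with $\alpha$, so it also takes values in $T$. By
Lemma \ref{cocycle}(ii),
\[
\omega_\C=\omega[\beta,\alpha]=\la d\log\beta,d\log\alpha\ra.
\]
This is closed, hence $d\omega_\C=0$ on $\cZ$ by continuity. For $\SL_N\C$
and the diagonal torus it is (\ref{eigen}).
\end{proof}

\subsection{The fixed point sets.}

We return to $\cZ_N\rra\cM$.

\begin{theorem}\label{fixed}
(i) $\sigma^*\omega_\C=\omega_\C$ and
$\theta^*\omega_\C=-\overline{\omega_\C}$ on $\cZ_N$.

\noindent(ii) The fixed point sets
\[
\cZ_N^\sigma\rra\cM^{\sigma_0},\qquad
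\cZ_N^\theta\rra\cM^{\theta_0},\qquad
\cZ_N^{\sigma,\theta}\rra\cM^{\sigma_0,\theta_0}
\]
are Lie subgroupoids. The first is a holomorphic symplectic groupoid with
respect to $\omega_\C$. On the other two $\Real\omega_\C$ vanishes, and
they are real symplectic groupoids with respect to $\Imag\omega_\C$.
\end{theorem}

\begin{proof}
(i) Conjugation does not change joint eigenvalues. So $\sigma$ replaces
$(\beta_i,\alpha_i)$ by $(\beta_i^{-1},\alpha_i^{-1})$, and $\theta$
replaces it by $(\bar\beta_i,\bar\alpha_i^{-1})$. Both identities follow
from (\ref{eigen}) on a dense set, and hence hold everywhere.

(ii) By Proposition \ref{involutions}, $\sigma$ and $\theta$ generate a
finite group of groupoid automorphisms. By (i), it preserves the real
multiplicative symplectic form $\Imag\omega_\C$. Apply Lemma \ref{average}
to this group and to the subgroups generated by $\sigma$ and by $\theta$.
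As $\sigma$ is holomorphic, $\cZ_N^\sigma$ and $\cM^{\sigma_0}$ are complex
submanifolds, and $\omega_\C$ is nondegenerate on $\cZ_N^\sigma$ because
its imaginary part is. As $\theta$ changes the sign of $\Real\omega_\C$,
this form vanishes on $\cZ_N^\theta$.
\end{proof}

\begin{corollary}\label{main}
For every $n\ge1$, the space $\Sloc$, with the form $\Imag\omega_\C$, is a
real symplectic groupoid over $\Mloc$ and a Lie subgroupoid of the
universal centralizer. It is a real algebraic manifold of dimension
$2\lfloor(n+1)/2\rfloor$.
\end{corollary}

\begin{proof}
We have $\Sloc=\cZ_N^{\sigma,\theta}$ by definition, and
$\Mloc=\cM^{\sigma_0,\theta_0}$ by Proposition \ref{base}, so only the
dimension remains. At $(B,A)\in\Sloc$, the imaginary part of
(\ref{vertical}) is a perfect pairing of $\ker d\pi$ with $T_A\cM$ which is
invariant under $\sigma$ and $\theta$. The fixed subspaces of these two
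spaces therefore have the same dimension, namely
$\dim\Mloc=\lfloor N/2\rfloor$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMM} A. Alekseev, A. Malkin, and E. Meinrenken,
\emph{Lie group valued moment maps},
J. Differential Geom. 48 (1998), 445--495.

\bibitem{Ba} A. B\u{a}libanu,
\emph{Steinberg slices and group-valued moment maps},
Adv. Math. 402 (2022); arXiv:2103.14704.

\bibitem{BFM} R. Bezrukavnikov, M. Finkelberg, and I. Mirkovi\'c,
\emph{Equivariant homology and K-theory of affine Grassmannians and Toda
lattices}, Compos. Math. 141 (2005), 746--768.

\bibitem{Bo} P. Boalch,
\emph{$G$-bundles, isomonodromy, and quantum Weyl groups},
Int. Math. Res. Not. (2002), 1129--1166.

\bibitem{CV} S. Cecotti and C. Vafa,
\emph{Topological--anti-topological fusion},
Nuclear Phys. B 367 (1991), 359--461.

\bibitem{CM} P. Crooks and M. Mayrand,
\emph{Grothendieck-Springer resolutions and TQFTs}, arXiv:2504.10285.

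\bibitem{Du} B. Dubrovin,
\emph{Geometry and integrability of topological-antitopological fusion},
Comm. Math. Phys. 152 (1993), 539--564.

\bibitem{FT} M. Finkelberg and A. Tsymbaliuk,
\emph{Multiplicative slices, relativistic Toda and shifted quantum affine
algebras}, Progr. Math. 330, Birkh\"auser, 2019; arXiv:1708.01795.

\bibitem{GH1} M. A. Guest and N.-K. Ho,
\emph{A Lie-theoretic description of the solution space of the tt*-Toda
equations}, Math. Phys. Anal. Geom. 20 (2017); arXiv:1801.10445.

\bibitem{GH2} M. A. Guest and N.-K. Ho,
\emph{Kostant, Steinberg, and the Stokes matrices of the tt*-Toda
equations}, Selecta Math. 25 (2019); arXiv:1802.01126.

\bibitem{GH} M. A. Guest and N.-K. Ho,
\emph{Geometry of the tt*-Toda equations I: universal centralizer and
symplectic groupoids}, arXiv:2604.04358.

\bibitem{GIL} M. A. Guest, A. R. Its, and C.-S. Lin,
\emph{The tt*-Toda equations of $A_n$ type}, arXiv:2302.04597.

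\bibitem{St} R. Steinberg,
\emph{Regular elements of semisimple algebraic groups},
Publ. Math. IH\'ES 25 (1965), 49--80.

\bibitem{Xu} P. Xu,
\emph{Momentum maps and Morita equivalence},
J. Differential Geom. 67 (2004), 289--333.

\end{thebibliography}

\end{document}
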